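\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Examples}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\newcommand{\dega}{\mathop{\widehat{\deg}}\nolimits}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}\newcommand{\Ad}{\mathbf A}
\newcommand{\Wi}{\mathbb W}\newcommand{\hh}{\mathbf h}
\newcommand{\OO}{\mathcal O}\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\title{Slopes and freeness on compactifications of linear groups}
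\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $V$ be a smooth projective compactification, equivariant on one side, of a connected linear algebraic group $G$ over a number field. At almost all rational points $x$ of $G$, the arithmetic slopes of an equivariant vector bundle are, to first order, its Harder--Narasimhan slopes for the curve class formed by the heights of $x$. For the tangent bundle this determines Peyre's freeness. It follows that, on $G$, Peyre's formula for the number of free points is equivalent to the Manin--Peyre conjecture, for every threshold tending to zero. We also sharpen Peyre's theorem on products of arbitrary varieties.
\end{abstract}
\maketitle

\section{Introduction}

The conjectures of Batyrev and Manin \cite{BM,FMT}, with the constant of \cite{Pe1}, predict that a variety $V$ of Picard rank $t$ with sufficiently positive anticanonical class has about $C(V)B\log(B)^{t-1}$ rational points of height at most $B$, once accumulating subsets are removed. In \cite{Pe2}, Peyre proposed to recognise the unwanted points from their tangent lattices. The \emph{freeness} $l(x)\in[0,1]$ compares the least slope of this lattice with its mean slope, and his empirical formula (F) counts only the points with $l(x)\geq\eps(B)$. He verified it for projective spaces, products of projective lines and quadrics. He also proved that it passes to a product, provided that it holds on the factors down to a threshold of order $\eps^2$.

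The formula has since been proved for hypersurfaces of low degree by Browning and Sawin \cite{BS} and for Grassmannians by Browning, Horesh and Wilsch \cite{BHW}; see also \cite{Di}. These proofs use explicit descriptions of the tangent lattices. Sawin \cite{Sa} showed that the formula fails for the Hilbert scheme of two points of $\PP^n$. Much more is known without the freeness condition. Following work on tori \cite{BT} and vector groups \cite{CLT}, among others, Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} have treated one-sided compactifications of solvable and of semisimple groups.

Geometry suggests what the slopes should be. By theorems of Grauert--M\"ulich type, the restriction of a bundle to a general free curve is governed by its Harder--Narasimhan filtration for the class of the curve; see \cite{LR}. The analogue of this class for a rational point is the vector $\hh(x)$ of all its heights \cite{Pe3}.

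We prove the corresponding arithmetic statement for every smooth projective equivariant compactification of every connected linear group $G$. For any equivariant bundle $E$,
\[\mu_j^E(x)=\mu_j(E,\hh(x))+o(\log B)\]
at all but $o(B\log(B)^{t-1})$ of the rational points of $G$ of height at most $B$ (Theorem~\ref{main}). We deduce that the points with $l(x)<\eps$ contribute $O(\eps)$ to the leading constant, which is optimal, and that on $G$ the formula (F) is equivalent to the Manin--Peyre conjecture (Theorem~\ref{free}). These statements are unconditional. Together with \cite{TTT}, they give (F) on $G$, equidistribution and the limit law of the freeness for the groups treated there. We extend (F) from $G$ to the whole of $V$ under a hypothesis on the boundary. Finally, we replace $\eps^2$ by $\eps$ in the product theorem, for arbitrary factors (Theorem~\ref{product}).

The fibre $E(x)$ is a lattice defined by congruence conditions at the primes where $x$ meets the boundary. A few of these primes are as large as a power of $B$, and they cause the main difficulty. For the adjoint lattice of a semisimple group, the resulting problem of depth in the cusp is treated in \cite[Part V]{TTT} by means of a height inequality of Vojta. We use no such input. We construct one lattice with the expected slopes out of smaller primes, by a convexity argument in the spirit of \cite{KM,dS}. Two semicontinuity lemmas then show that a random lattice is almost as good. One of them uses interpolation along an arithmetic progression. The other adapts to Witt vectors the polynomial method for Kakeya sets \cite{Dv,DKSS} and the Hilbert function bound of \cite{NW}; compare \cite{Ar} for lines modulo prime powers.

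Sections 2 and 3 fix the notation and state the theorem on slopes. Section 4 introduces the adelic measures, Section 5 proves the semicontinuity lemmas and Section 6 completes the proof. Section 7 applies the theorem to freeness and treats products.

\section{Setting}

Let $K$ be a number field and $\Ad$ its ring of ad\`eles. We keep the conventions of \cite[\S\S2--4]{Pe2}; in particular, all adelic norms are classical.

\subsection{Adelic lattices}
An \emph{adelic lattice} $\Lambda$ is the space $K^r$ with an adelic norm. The standard one is denoted by $\Lambda_0$. If $w$ generates the top exterior power of a subspace $W$, then $\dega_\Lambda W=-\sum_v\log\|w\|_v$. Let $m_\Lambda$ be the least concave function on $[0,r]$ lying above the points $(\dim W,\dega_\Lambda W)$. The slopes of $\Lambda$ are the numbers $\mu_j(\Lambda)=m_\Lambda(j)-m_\Lambda(j-1)$. One has \cite{Gr}
\begin{equation}\label{modular}
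\dega W+\dega W'\leq\dega(W\cap W')+\dega(W+W').
\end{equation}

Let $\BB(\Lambda)$ be the set of vectors whose norms are all at most $1$, and put $h^0(\Lambda)=\log\#\BB(\Lambda)$. Minkowski's second theorem and the comparison of slopes with successive minima \cite[\S4.1]{Pe2} give
\begin{equation}\label{mink}
h^0(\Lambda)=\sum_j\max(0,\mu_j(\Lambda))+O(1)=\max_W\dega_\Lambda W+O(1),
\end{equation}
with constants depending only on $K$ and $r$. We write $\Lambda(\tau)$ for the lattice whose archimedean unit balls are dilated by $e^{\tau/[K:\QQ]}$. This adds $\tau\dim W$ to $\dega W$, so that
\begin{equation}\label{dilate}
h^0(\Lambda(\tau))\leq h^0(\Lambda)+r\tau+O(1)\qquad(\tau\geq0).
\end{equation}

\subsection{The empirical formula}
Let $V$ be a smooth projective geometrically integral variety of dimension $n>0$ and Picard rank $t$. For an adelically normed bundle $E$ and $x\in V(K)$, the slopes of $E(x)$ are written $\mu_j^E(x)$. Fix an adelic norm on $TV$, and put
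\[\mu_j(x)=\mu^{TV}_j(x),\qquad h(x)=\sum_j\mu_j(x),\qquad H(x)=e^{h(x)}.\]
The freeness $l(x)$ is $n\mu_n(x)/h(x)$ if $\mu_n(x)>0$, and $0$ otherwise.

Given an open set $U\subset V$ and a function $\eps$, we say that (F) holds on $U$ if
\begin{equation}\tag{F}
\#\{x\in U(K): H(x)\leq B,\ l(x)\geq\eps(B)\}\sim C(V)B\log(B)^{t-1},
\end{equation}
where $C(V)$ is Peyre's constant. We say that (E) holds on $U$ if these sets equidistribute in $V(\Ad)$ for the normalised Tamagawa measure of the Brauer--Manin set. For $\eps=0$ we obtain the usual conjectures of Manin and Peyre, denoted by (F$_0$) and (E$_0$). In \cite[\S6]{Pe2}, $U=V$ and $\eps$ belongs to the class $\DD$ of continuous non-increasing functions $[1,\infty)\to(0,1)$ such that $\eps(B)\to0$ and $\eps(B)\log(B)^\alpha\to\infty$ for all $\alpha>0$.

\section{Slopes of equivariant bundles}

Let $G$ be a connected linear algebraic group over $K$, of dimension $n>0$. A \emph{compactification} of $G$ is a smooth projective variety $V$ which contains $G$ as a dense open set and to which the action by left translations extends.

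The boundary $V\setminus G$ is a divisor; let $(D_i)_{i\in I}$ be its irreducible components over $K$. Since $\Pic(G)$ is finite, they span $\Pic(V)_\RR$, and we regard $\Pic(V)_\RR^\vee$ as a subspace of $\RR^I$. Heights for a basis of $\Pic(V)$ define a map $\hh:V(K)\to\Pic(V)^\vee_\RR$, which is canonical up to $O(1)$.

Let $E$ be a $G$-equivariant vector bundle of rank $r$ on $V$, with any adelic norm. Identify $E(1)$ with $K^r$. The sections $\sigma_b(g)=gb$, for $b\in K^r$, form a trivialisation $\sigma$ of $E$ over $G$. A subspace $W\subset K^r$ thus defines a saturated subsheaf $E_W$ of $E$. A generator $w$ of $\det W$ defines a rational section $\sigma_w$ of $\bigwedge^{\dim W}E$. If $e_i(W)$ is its order along $D_i$, then $c_1(E_W)=\sum_ie_i(W)D_i$. The $e_i(W)$ are bounded in terms of the poles of $\sigma$ and $\sigma^{-1}$.

\begin{defi}
For $y\in\RR^I$, let $m_{E,y}$ be the least concave function on $[0,r]$ lying above the points $(\dim W,\sum_ie_i(W)y_i)$. Put $\mu_j(E,y)=m_{E,y}(j)-m_{E,y}(j-1)$.
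\end{defi}

These are Lipschitz functions of $y$. If $y$ lies in the dual of the effective cone, they are the Harder--Narasimhan slopes of $E$ for $y$. Indeed, the Harder--Narasimhan filtration is unique \cite{GKP}, hence stable under $G$ and under the Galois group, so its terms are among the $E_W$.

\begin{theo}\label{main}
For every $\delta>0$, the number of $x\in G(K)$ such that
\[H(x)\leq B\qquad\text{and}\qquad\max_{1\leq j\leq r}\bigl|\mu^E_j(x)-\mu_j(E,\hh(x))\bigr|>\delta\log B\]
is $o(B\log(B)^{t-1})$.
\end{theo}

Tensoring $E$ with $\OO(-\sum D_i)$ shifts the two slopes being compared by the same amount, up to $O(1)$. In Sections 4 to 6 we may therefore assume that $\sigma^{-1}$ extends to a morphism $E\to\OO_V^r$. Fix an integer $a\geq1$ bounding the orders of the poles of $\sigma$. Then
\begin{equation}\label{orders}
-a\dim W\leq e_i(W)\leq0.
\end{equation}

\section{Adelic volumes}

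The computations of this section follow \cite{CLT} and \cite[\S3]{TTT}. Let $S$ consist of the archimedean places and the places above a finite set of primes, outside which all the data fixed in this section have good reduction and the norms come from the models.

\subsection{Measures}
Choose adelic norms on the $\OO(D_i)$ for which the canonical sections $s_i$ have norm at most $1$. For $g\in G(\Ad)$ put
\[\lambda_v(g_v)=(-\log\|s_i(g_v)\|_v)_{i\in I},\qquad\lambda(g)=\sum_v\lambda_v(g_v).\]
We write $|\cdot|$ for the $\ell^1$ norm of $\RR^I$ and $(\mathbf 1_i)$ for its standard basis. Let $\Lambda_g$ be $K^r$ with the norms $b\mapsto\|g_vb\|_v$. For $x\in G(K)$ we have $\Lambda_x\simeq E(x)$ and $\lambda(x)=\hh(x)+O(1)$. Comparison with the standard norm gives
\begin{equation}\label{distort}
\|b\|_v\leq\|g_vb\|_v\leq e^{a|\lambda_v(g_v)|}\|b\|_v
\end{equation}
for $v\notin S$, and the same up to constant factors for $v\in S$.

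Right-invariant vector fields extend to $V$ and are tangent to the boundary. The exterior product of a basis of them therefore has divisor $\sum d_iD_i$, with all $d_i\geq1$. Hence $h(x)=d\cdot\lambda(x)+O(1)$ on $G(K)$. Take right Haar measures $dg_v$, giving mass $1$ to $G(\OO_v)$ for $v\notin S$, and put
\[\nu_v=e^{-d\cdot\lambda_v}\,dg_v,\qquad\nu=\prod_v\nu_v\quad\text{on }G(\Ad).\]
Each $\nu_v$ is a Tamagawa measure on $V(K_v)$. For $v\notin S$ it is the multiple of the natural measure that gives mass $1/\#G(\FF_v)$ to each residue class.

\subsection{Contacts}
Let $K_i$ be the algebraic closure of $K$ in $K(D_i)$. Choose an affine open set $X_i\subset V_{K_i}$ with \'etale coordinates $z=(z_1,\dots,z_n)$, such that the boundary meets $X_i$ along a geometrically integral divisor $\Delta_i=\{z_1=0\}$ lying over $D_i$. We present $X_i$ by equations $\Psi(z,z')=0$, with an invertible square Jacobian matrix $\partial\Psi/\partial z'$. We may assume that $E$ is trivial on $X_i$, so that $\sigma_b=z_1^{-a}Ab$ for a matrix $A$ of regular functions.

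Let $\qq$ be a prime of $K_i$ of prime norm $p$, above a place $v\notin S$. Then $K_v=K_{i,\qq}=\QQ_p$, and we put
\[\TT_\qq=\{g\in X_i(\ZZ_p): z_1(g)\in p\ZZ_p^\times\}\subset G(K_v).\]
Its elements are the \emph{contacts of type $i$}. For such a contact, $\lambda_v(g)=(\log p)\mathbf 1_i$, and the unit ball of $b\mapsto\|gb\|_v$ is
\begin{equation}\label{ball}
\{b\in\ZZ_p^r: A(g)b\equiv0\bmod p^a\}.
\end{equation}
A \emph{modification} $M$ is a finite set of contacts at distinct places. If $\Lambda$ is standard at those places, we obtain $\Lambda[M]$ by replacing its unit balls there with \eqref{ball}.

For $v\notin S$, let $R_v$ be the set of elements of $G(K_v)\setminus G(\OO_v)$ that are not contacts. For $v\in S$, let $R_v=G(K_v)$.

\begin{lemm}\label{volume}
\textup{a)} One has $\nu_v(\TT_\qq)=p^{-1}+O(p^{-3/2})$, and $\sum_v\int_{R_v}(1+|\lambda_v|)\,d\nu_v$ is finite.

\textup{b)} For every unit cube $\mathcal C\subset\RR^I$, one has $\nu\{g:\lambda(g)\in\mathcal C\}\ll1$. This remains true, uniformly, if some places are omitted from $\nu$ and $\lambda$.
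\end{lemm}

\begin{proof}
The first estimate follows from the Lang--Weil bound. Let $v\notin S$ lie above $p$. If $\#\FF_v>p$, all the non-integral points together have mass $O(p^{-2})$. If $\#\FF_v=p$, a point of $R_v$ either reduces into a fixed subset of codimension two, or satisfies $p^2\mid z_1$ in one of the charts. In both cases $\nu_v(R_v)\ll p^{-2}$. Pulling back to a log resolution of the boundary shows that $\nu_v\{|\lambda_v|\geq u\}\ll e^{-cu}$ for some $c>0$, uniformly in $v$. The integral over $R_v$ is thus always finite, and is $O(p^{-2}\log p)$ outside $S$. This proves a).

By a), the image of $\nu_v$ under $\lambda_v$ is at most
\[\delta_0+\rho_v+\sum_i\sum_{\qq\mid v}(N\qq)^{-1}\delta_{(\log N\qq)\mathbf 1_i},\]
where the $\rho_v$ are positive measures with summable masses. The image of $\nu$ is therefore dominated by the convolution of the finite measure $\mathop{*}_v(\delta_0+\rho_v)$ with $\bigotimes_i\sum_{\mathfrak a}(N\mathfrak a)^{-1}\delta_{\log N\mathfrak a}$, where $\mathfrak a$ runs over the non-zero ideals of $\OO_{K_i}$. The latter measure is bounded on unit cubes. The same majorant works when places are omitted.
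\end{proof}

\subsection{Rational points}\label{points}
Choose a compact neighbourhood $\Omega$ of $1$ in $G(\Ad)$, with components $G(\OO_v)$ outside $S$, such that the sets $\Omega x$ for $x\in G(K)$ are disjoint. It acts on $E$ and on the $\OO(D_i)$ with bounded distortion, and isometrically outside $S$. Hence, for $g\in\Omega x$,
\begin{equation}\label{thicken}
\lambda(g)=\hh(x)+O(1),\qquad\mu_j(\Lambda_g)=\mu_j^E(x)+O(1),\qquad\nu(\Omega x)\gg H(x)^{-1}.
\end{equation}
The function $h$ is bounded below on $G(K)$. When $x$ ranges over the points with $u\leq h(x)<u+1$, the sets $\lambda(\Omega x)$ are covered by $O((1+|u|)^{t-1})$ unit cubes, all within $O(1+|u|)$ of the origin. By Lemma~\ref{volume}, each cube accounts for $O(e^u)$ points. In particular,
\begin{equation}\label{upper}
\#\{x\in G(K):H(x)\leq B\}\ll B\log(B)^{t-1}\qquad(B\geq2).
\end{equation}

\section{Semicontinuity}

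\subsection{Varying the contact at a fixed prime}

\begin{lemm}\label{fixed}
Let $\Lambda$ be an adelic lattice of rank $r$ which is standard at the place under $\qq$. Let $g_0\in\TT_\qq$, and let $D$ be an integer with $1\leq D\leq p$. Then
\[h^0(\Lambda[g])\leq h^0(\Lambda[g_0])+ra\log(p/D)+O(1)\]
for all $g\in\TT_\qq$ outside a subset of relative measure $O(D/p)$. The constants do not depend on $\Lambda$, $\qq$, $g_0$ or $D$.
\end{lemm}

\begin{proof}
Let $N(g)$ be the number of classes $A(g)b\bmod p^a$, for $b\in\BB=\BB(\Lambda)$. Taking differences within a class, and adding elements of $\BB(\Lambda[g])$ to representatives of the classes, we find by \eqref{dilate} that
\[h^0(\Lambda[g])=h^0(\Lambda)-\log N(g)+O(1).\]
So we must show that $N(g)\gg(D/p)^{ra}N(g_0)$ outside the allowed exceptional set.

Substituting $pz_1$ for $z_1$ in the equations of $X_i$ gives a scheme $Z$, \'etale over affine $n$-space over $\ZZ_p$. Its special fibre $\bar Z$ is the product of an affine line and the reduction of $\Delta_i$, so it is integral. The set $\TT_\qq$ is a union of $\gg p^{na}$ classes modulo $p^a$ of $Z(\ZZ_p)$, all of the same measure, and $N$ is a function on $Z(\ZZ/p^a)$.

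Let $\Wi$ denote Witt vectors of length $a$, and put
\[R=\FF_p[\bar Z]\,[z_{k,j}:1\leq k\leq n,\ 1\leq j<a].\]
By \'etaleness, the tautological point of $\bar Z(R)$ lifts uniquely to a point $(z,z')$ of $Z(\Wi(R))$ with $z_k=(z_{k,0},\dots,z_{k,a-1})$. This identifies the $\FF_p$-points of $R$ with $Z(\ZZ/p^a)$. Put $f_b=A(z,z')b\in\Wi(R)^r$.

Give weight $p^j$ to the component of index $j$ of a Witt vector. The component of index $j$ of a sum or difference is homogeneous of weight $p^j$ in the components of the terms. That of a product is homogeneous of weight $p^j$ in the components of each factor.

\emph{Degrees.} Filter $R$ by giving degree $1$ to the coordinates of $\bar Z$ and degree $p^j$ to $z_{k,j}$. We claim that the components of index $j$ of $f_b$ have degree $O(p^j)$. By homogeneity it suffices to prove this for $z'$. For $j\geq1$, the component of index $j$ of the equations of $Z$ reads $\mathcal J^{(j)}z'_j=\psi_j$. Here $\mathcal J^{(j)}$ is the Jacobian matrix on $\bar Z$ with its entries raised to the power $p^j$. The right side has weighted degree $O(p^j)$ in the components of $z$ of index at most $j$ and those of $z'$ of index less than $j$. The inverse Jacobian has entries of bounded degree, so the claim follows by induction.

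\emph{Orders.} At $x\in Z(\ZZ/p^a)$, the components $u_{k,j}$ of the Witt vectors $z_k-z_k(x)$ are local parameters of $R$. Indeed, $u_{k,j}$ is the sum of $z_{k,j}-z_{k,j}(x)$ and a polynomial in the components of lower index of $z_k$ and $z_k(x)$. Let $\ord_x$ be the order of a power series in the $u_{k,j}$, with $u_{k,j}$ of weight $p^j$. By homogeneity, the Witt vectors $\xi$ over the completed local ring such that $\ord_x\xi_j\geq p^j$ for all $j$ form an ideal. This ideal contains the coordinates of $z-z(x)$. It contains those of $z'-z'(x)$ too, because the Jacobian is invertible. Hence it contains those of $f_b-f_b(x)$.

\emph{Counting zeros.} We claim that every non-zero $\Theta\in R$ satisfies
\begin{equation}\label{zeros}
\sum_{x\in Z(\ZZ/p^a)}\ord_x\Theta\ll p^{na-1}\deg\Theta.
\end{equation}
Regard $\Theta$ as a polynomial in a variable $Y=z_{k,j}$ with $j$ maximal, of degree $e$ and with leading coefficient $\Theta'$. Write $x=(x',c)$, where $c=Y(x)$. Then $u_{k,j}=Y+\psi-c$, where $\psi$ involves neither $Y$ nor $c$. Expand
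\[\Theta=\sum_\alpha u'^\alpha\,\Theta_\alpha(Y+\psi)\]
in the parameters $u'$ at $x'$. Choose a monomial $u'^\alpha$ of least weight occurring in $\Theta'$. The polynomial $\Theta_\alpha$ then has degree $e$, so it has at most $e$ roots, counted with multiplicity. Therefore
\[\sum_{c\in\FF_p}\ord_{(x',c)}\Theta\leq p\ord_{x'}\Theta'+p^je,\qquad\deg\Theta'+p^je\leq\deg\Theta.\]
Repeating this reduces \eqref{zeros} to the bound $O(p^{n-1}\deg\Theta)$ for the sum of the multiplicities at the points of $\bar Z(\FF_p)$ of a non-zero $\Theta\in\FF_p[\bar Z]$. That bound follows from B\'ezout's theorem: cut the divisor of $\Theta$ by $n-1$ general $\bar\FF_p$-linear combinations of the $Y^p-Y$, where $Y$ runs over the coordinates.

\emph{A Hilbert function.} Put $m=p^{a-1}$. Let $q(T)$ be the number of monomials of weight less than $T$ on $\Wi^r$. For $T\geq m$ we have $q(T)\asymp\prod_{j<a}(T/p^j)^r$, so $q(Dm)\gg D^{ra}q(2m)$. Let $\mathcal Q$ be the space of polynomials on $\Wi^r$ over $\FF_p$ of weighted degree less than $Dm$. It is stable under Witt translations. For $Q\in\mathcal Q$ and $\xi\in\Wi(\FF_p)^r$, write
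\[Q(\xi+U)=\sum_\alpha Q_{\xi,\alpha}U^\alpha,\]
and let $|\alpha|$ be the weight of $U^\alpha$. For $\Xi\subset\Wi(\FF_p)^r$, let $\rho(\Xi)$ be the rank of the linear forms $Q\mapsto Q_{\xi,\alpha}$ with $\xi\in\Xi$ and $|\alpha|<m$.

The induction used for \eqref{zeros}, applied to all the variables of $\Wi^r$, shows that a non-zero $Q\in\mathcal Q$ has mean order at most $\deg(Q)/p<m$. Thus the rank for the whole group is $q(Dm)$. Order the group, and let $\rho_\xi$ be the increase in rank when $\xi$ is added to its predecessors. Then $\rho(\Xi)\geq\sum_{\xi\in\Xi}\rho_\xi$. Since $\rho$ is invariant under translation, averaging over the translates of $\Xi$ gives
\begin{equation}\label{hilbert}
\rho(\Xi)\geq\#\Xi\cdot p^{-ra}q(Dm).
\end{equation}

\emph{The determinant.} Consider the matrix over $R$ whose rows are indexed by the pairs $(b,\alpha)$ with $b\in\BB$ and $|\alpha|<m$, whose columns are indexed by the monomials $Q\in\mathcal Q$, and whose entries are the coefficients of $U^\alpha$ in $Q(f_b+U)$. The entries have degree $O(Dm)$. Specialising at $g_0$ and using \eqref{hilbert}, we find a non-zero minor $\Theta$ of size $\rho\geq N(g_0)p^{-ra}q(Dm)$. Its degree is $O(\rho Dm)$.

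At a point $x$, put $\xi=f_b(x)$. Then
\[Q(f_b+U)=\sum_\beta Q_{\xi,\beta}\,\bigl((f_b-\xi)+U\bigr)^\beta.\]
By homogeneity, the coefficient of $U^\alpha$ in the term of index $\beta$ has order at least $|\beta|-|\alpha|$. So, up to terms of order at least $m$, every row is a combination of the $N(x)q(2m)$ vectors $(Q_{\xi,\beta})_Q$ with $|\beta|<2m$. If $N(x)q(2m)\leq\rho/2$, multilinearity of the determinant gives $\ord_x\Theta\geq\rho m/2$. By \eqref{zeros}, this happens for $O(Dp^{na-1})$ points $x$. At all the others,
\[N(x)>\frac{\rho}{2q(2m)}\gg(D/p)^{ra}N(g_0).\qedhere\]
\end{proof}

\subsection{Arcs}
Let $F$ be a finite extension of $K_i$ and let $\zeta\in\Delta_i(F)$. The associated \emph{arc of type $i$} is the point $\gamma\in X_i(F[[T]])$ such that $\gamma(0)=\zeta$ and $z(\gamma)=(T,z_2(\zeta),\dots,z_n(\zeta))$. By \'etaleness its coefficients are integral outside a finite set of primes. Call a prime $\pp$ of $F$ \emph{usable} if its norm is a prime number $p$ which is sufficiently large in terms of $S$ and $\gamma$. For $\xi\in p\ZZ_p^\times$, the point $\gamma(\xi)$ computed in $F_\pp$ is then a contact of type $i$. We say that it lies on $\gamma$.

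The arc is \emph{generic} if $\sigma_w(\gamma(T))$ has order exactly $e_i(W)$ for every subspace $W\subset K^r$.

\begin{lemm}\label{arcs}
For every $\theta>0$ there are finitely many generic arcs of type $i$ such that the primes of $K_i$ lying under no usable prime of any of them have density less than $\theta$.
\end{lemm}

\begin{proof}
The coordinates of the $z_1^{-e_i(W)}\sigma_w$, restricted to $\Delta_i$, lie in a finite-dimensional $K_i$-space $\mathcal S$ of functions, independent of $W$. The arc is generic if no non-zero element of $\mathcal S$ vanishes at $\zeta$. If $n=1$, take $F=K_i$.

Otherwise, choose finitely many closed points of $\Delta_i$ on which evaluation of $\mathcal S$ is injective. Bertini's theorem gives a geometrically integral curve $C\subset\Delta_i$ through them. The non-zero elements of $\mathcal S$ have a bounded number of geometric zeros on $C$. Fix a rational function on $C$ whose degree $d$ exceeds this bound. Given a finite Galois extension $F'/K_i$, Hilbert's irreducibility theorem provides a fibre which is a closed point $\zeta$ of degree $d$, with residue field $F$ linearly disjoint from $F'$. Its arc is generic.

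Take $F'$ to contain the fields already chosen. For each element of $\operatorname{Gal}(F'/K_i)$, a proportion $1/d$ of its extensions to a Galois closure of $FF'$ fix $F$. By Chebotarev's theorem, each new arc multiplies the density of the remaining primes by at most $1-1/d$.
\end{proof}

\subsection{Varying the prime}
From now on $L$ is a parameter tending to infinity, and $|\tau|\leq L$.

\begin{lemm}\label{moving}
Fix an arc $\gamma$ and positive numbers $C_0,\eta,\delta$. Let $e^{\eta L}\leq P\leq e^{L+1}$, and let $\Lambda=\Lambda_0[M](\tau)$, where $M$ has at most $C_0$ contacts. Let $M_0$ be a modification, at other places, by contacts lying on $\gamma$, the product of whose prime norms is at most $C_0P$. Then, for all but $O(P/L^2)$ usable primes $\pp$ with $P\leq N\pp<eP$, there is a contact $g$ on $\gamma$ at $\pp$ such that
\[h^0(\Lambda[g])\leq h^0(\Lambda[M_0])+\delta L.\]
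\end{lemm}

\begin{proof}
Put $d=[F:\QQ]$ and $h_0=h^0(\Lambda[M_0])$. The \emph{size} of an algebraic number is the largest absolute value of its conjugates. Let $A_\gamma(T)$ be the truncation of $A(\gamma(T))$ modulo $T^a$, multiplied by a fixed integer, prime to the usable primes, so that its coefficients lie in $\OO_F$.

Write the contacts of $M_0$ as $\gamma(\xi_{\pp'})$, and put $\mathfrak a=\prod\pp'$. Minkowski's theorem gives a non-zero $\alpha_0\in\mathfrak a$ of size $O(N\mathfrak a^{1/d})$. The ideal $\alpha_0\mathfrak a^{-1}$ has bounded norm, so $\alpha_0$ has valuation $1$ at each $\pp'$. Choose a non-zero $\beta\in\OO_F$ of size $e^{O(L)}$ with $\alpha_0\beta\equiv\xi_{\pp'}\bmod\pp'^a$ for each $\pp'$. For non-zero $\alpha\in\OO_F$ put
\[\Gamma_\alpha=\{b\in\OO_K^r: A_\gamma(\alpha\beta)b\in\alpha^a\OO_F^r\}.\]
The elements of $\Gamma_{\alpha_0}$ satisfy the conditions \eqref{ball} of $M_0$. By \eqref{dilate},
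\begin{equation}\label{base}
\#\bigl(\Gamma_{\alpha_0}\cap\BB(\Lambda(\tau'))\bigr)\ll e^{h_0+r\tau'}\qquad(\tau'\geq0).
\end{equation}

Let $\mathcal P$ be the set of primes for which the conclusion fails, omitting the $O(1)$ that divide $\beta$ or lie above a place of $M$. Let $\mathcal H$ be the set of elements of $\OO_F$ of size at most $C_1P^{1/d}$. We take $C_1$ so large that $\mathcal H$ contains at least two elements of each class modulo each $\pp\in\mathcal P$. Then $\#\mathcal H\ll P$. For $\pp\in\mathcal P$ and an integer $1\leq j\leq L^2$, there is $\theta\in\mathcal H$ with $0\neq\alpha_0+j\theta\in\pp$. We have
\[(\alpha_0+j\theta)=\pp\mathfrak c,\qquad N\mathfrak c\ll L^{2d},\]
so $\pp\nmid\mathfrak c$, and $(j,\theta)$ determines $\pp$.

Let $k$ be a fixed integer, to be chosen below. It suffices to derive a contradiction from $\lfloor L^2\rfloor\#\mathcal P\geq k\,\#\mathcal H$. Under this assumption, one $\theta$ occurs with $k$ distinct values $j_1,\dots,j_k$. Put $\alpha(T)=\alpha_0+T\theta$.

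For each of these $j$, the point $g=\gamma(\beta\alpha(j))$ is a contact at the corresponding $\pp\in\mathcal P$. So $\BB(\Lambda[g])$ has more than $e^{h_0+\delta L}$ elements. They satisfy the congruence defining $\Gamma_{\alpha(j)}$ at $\pp$, hence lie in at most $N\mathfrak c^{ar}$ cosets of this group. Consequently the set
\[\mathcal G_j=\Gamma_{\alpha(j)}\cap\bigl(\BB(\Lambda)-\BB(\Lambda)\bigr)\]
has at least $e^{h_0+\delta L}L^{-O(1)}$ elements.

Given $(b_\ell)\in\prod_\ell\mathcal G_{j_\ell}$, define $c_\ell\in\OO_F^r$ by $A_\gamma(\beta\alpha(j_\ell))b_\ell=\alpha(j_\ell)^ac_\ell$. These vectors have size $e^{O(L)}$. Let $b(T)$ and $c(T)$ be the polynomials of degree less than $k$ interpolating them at the $j_\ell$, multiplied by the Vandermonde determinant of the $j_\ell$. Their coefficients are integral, and those of $b(T)$ lie in $\BB(\Lambda(O_k(\log L)))$. The polynomial
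\[\Pi(T)=A_\gamma(\beta\alpha(T))\,b(T)-\alpha(T)^ac(T)\]
has degree less than $k+a$ and vanishes at $j_1,\dots,j_k$. It is therefore determined by its coefficients of $T^k,\dots,T^{k+a-1}$. There are at most $e^{C_2L}L^{O_k(1)}$ possibilities for these, where $C_2$ \emph{does not depend on $k$}.

Fix $\Pi$, and choose the coefficients of $b(T)$ and $c(T)$ in order of increasing degree. At each step the next coefficient of $b(T)$ lies in a prescribed coset of $\Gamma_{\alpha_0}$, and it determines the next coefficient of $c(T)$. By \eqref{base}, there are at most $e^{h_0}L^{O_k(1)}$ choices at each of the $k$ steps. Comparing the two counts gives
\[k(h_0+\delta L)\leq C_2L+kh_0+O_k(\log L).\]
For $k>C_2/\delta$ and $L$ large, this is false.
\end{proof}

\section{Proof of the theorem on slopes}

Put $\Phi_y(\tau)=\max_{0\leq k\leq r}(m_{E,y}(k)+k\tau)$. In the next two statements we fix positive numbers $\eta,\delta$ and types $i_1,\dots,i_J$. The numbers $P_j$ range over $[e^{\eta L},e^{L+1}]$, and $y=\sum_j(\log P_j)\mathbf 1_{i_j}$.

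\subsection{One lattice with the expected slopes}

\begin{lemm}\label{greedy}
Fix generic arcs $\gamma_j$ of types $i_j$. For large $L$ there are modifications $M_1,\dots,M_J$ at distinct places, with the following properties. Each $M_j$ consists of $O(1)$ contacts on $\gamma_j$, the product of their prime norms is $O(P_j)$, and
\[h^0\bigl(\Lambda_0[M_1,\dots,M_J](\tau)\bigr)\leq\Phi_y(\tau)+\delta L.\]
\end{lemm}

\begin{proof}
Fix a large integer $N$, and put $\kappa=arJ(L+1)/N$. We modify $\Lambda_0$ in $N$ rounds. In each round we add, for each $j$, a contact $\gamma_j(p)$ at a usable prime of norm $p\in[P_j^{1/N},2P_j^{1/N}]$, always at a new place. We maintain, after round $s$, the inequalities
\[\dega W\leq\phi_s(\dim W),\qquad\text{where}\quad\phi_s(k)=\frac sN\,m_{E,y}(k)+\kappa k(r-k).\]
They hold for $s=0$, since all degrees in $\Lambda_0$ are non-positive.

A round does not increase any degree, and by \eqref{orders} it lowers $\phi_s$ by at most $\kappa$. Only the subspaces with $\dega W>\phi_s(\dim W)-\kappa$ therefore need attention. There is at most one of these in each dimension $k$. Indeed, if two of them met in dimension $k-u$ with $u\geq1$, then \eqref{modular} would give
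\[2\phi_s(k)-2\kappa<\phi_s(k-u)+\phi_s(k+u)\leq2\phi_s(k)-2\kappa u^2.\]

Such a subspace satisfies $\dega_{\Lambda_0}W\geq-O(L)$. So $\det W$ has an integral generator $w$ of size $e^{O(L)}$. By genericity the leading term of $\sigma_w(\gamma_j(T))$ has exponent $e_{i_j}(W)$. Its coefficient is obtained from $w$ by one of finitely many fixed linear maps. Both this coefficient and $w$ are thus non-zero modulo all but $O(L)$ usable primes. There are $\gg P_j^{1/N}/L$ primes available, so we can avoid the exceptions for all these $W$. The round then changes $\dega W$ by exactly
\[\sum_je_{i_j}(W)\log p_j\leq\frac1N\sum_je_{i_j}(W)\log P_j\leq\frac1N\,m_{E,y}(\dim W),\]
where $p_j$ are the norms chosen and we have used \eqref{orders}. This completes the induction.

At the end, $\dega W\leq m_{E,y}(\dim W)+\kappa r^2$ for all $W$. Take $N$ large in terms of $\delta$ and apply \eqref{mink}.
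\end{proof}

\subsection{Random contacts}

\begin{prop}\label{random}
Independently for each $j$, choose $\qq_j$ uniformly among the primes of $K_{i_j}$ whose norm is a prime number in $[P_j,eP_j)$, and choose $g_j$ at random in $\TT_{\qq_j}$. With probability $1-o(1)$, uniformly in the $P_j$ and $\tau$, the places are distinct and
\[h^0\bigl(\Lambda_0[g_1,\dots,g_J](\tau)\bigr)\leq\Phi_y(\tau)+\delta L.\]
\end{prop}

\begin{proof}
We may assume $\delta<1$, and prove the bound with $(2J+1)\delta$ in place of $\delta$. By Lemma~\ref{arcs} and Chebotarev's theorem, it suffices to fix generic arcs $\gamma_j$ and to show that the following event has probability $o(1)$: each $\qq_j$ lies under a usable prime for $\gamma_j$, and the bound fails.

Take the $M_j$ of Lemma~\ref{greedy}. The places of the $g_j$ and of the $M_j$ are all distinct with probability $1-o(1)$. Put
\[\Lambda^{(j)}=\Lambda_0[g_1,\dots,g_j,M_{j+1},\dots,M_J](\tau).\]
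Fix $g_1,\dots,g_{j-1}$. Apart from an event of probability $O(1/L)$, Lemma~\ref{moving} applies to $\qq_j$ whenever it lies under a usable prime. It replaces $M_j$ by some contact in $\TT_{\qq_j}$, increasing $h^0$ by at most $\delta L$. Next apply Lemma~\ref{fixed} with $D=\lceil p^{1-\delta/(2ra)}\rceil$. Apart from an event of probability $o(1)$, it replaces this contact by $g_j$ at the same cost. Hence $h^0(\Lambda^{(j)})\leq h^0(\Lambda^{(j-1)})+2\delta L$, and we sum over $j$.
\end{proof}

\subsection{Random ad\`eles}

\begin{prop}\label{adelic}
For every $\delta>0$, uniformly for $y\in[0,L]^I$ and $|\tau|\leq L$,
\[\nu\bigl\{g:\lambda(g)\in y+[0,1]^I,\ h^0(\Lambda_g(\tau))>\Phi_y(\tau)+\delta L\bigr\}=o(1).\]
\end{prop}

\begin{proof}
Fix a small $\eta>0$. Let $M$ consist of the components of $g$ that are contacts with $p\geq e^{\eta L+1}$. Let $\lambda'(g)$ be the sum of the $|\lambda_v(g_v)|$ over the other places. By Lemma~\ref{volume}, with one place omitted at a time, the integral of $\lambda'$ over $\{\lambda\in y+[0,1]^I\}$ is
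\[\ll1+\sum_{p<e^{\eta L+1}}\frac{\log p}p\ll1+\eta L.\]
We may thus assume $\lambda'(g)\leq\sqrt\eta L$, discarding a set of measure $O(\sqrt\eta)+o(1)$.

The modification $M$ has $J=O(1/\eta)$ contacts. Let $i_j$ be their types and $p_j$ their prime norms. Put $P_j=e^{\lfloor\log p_j\rfloor}$ and $y'=\sum_j(\log P_j)\mathbf 1_{i_j}$. For large $L$ we have $|y-y'|\ll\sqrt\eta L$. By \eqref{distort}, degrees in $\Lambda_g$ and in $\Lambda_0[M]$ also differ by $O(\sqrt\eta L)$. If $\eta$ is small in terms of $\delta$, the inequality in the statement therefore implies
\[h^0(\Lambda_0[M](\tau))>\Phi_{y'}(\tau)+\delta L/2.\]
This is impossible for $J=0$.

For given $J\geq1$ there are $O_\eta(L^J)$ choices of the $i_j$ and $P_j$. For each choice there are $O_\eta(P_j/L)$ primes $\qq_j$, and each $\TT_{\qq_j}$ has mass $O(1/P_j)$. By Proposition~\ref{random}, the modifications satisfying the last inequality have mass $o(L^{-J})$. Given $M$, the other components of $g$ have mass $O(1)$, by Lemma~\ref{volume}. The total is $O(\sqrt\eta)+o(1)$, and we let $\eta$ tend to $0$.
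\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix one subspace $W$ for each of the finitely many values of $(\dim W,(e_i(W))_i)$. The sections $\sigma_w\prod_is_i^{-e_i(W)}$ are regular, hence adelically bounded. So $\dega_{\Lambda_g}W\geq\sum_ie_i(W)\lambda_i(g)-O(1)$, and
\[m_{\Lambda_g}\geq m_{E,\lambda(g)}-O(1)\qquad\text{for all }g\in G(\Ad).\]

Take $L=C\log B$, with $C$ so large that the cubes $y+[0,1]^I$ of \S\ref{points} needed for $H(x)\leq B$ satisfy $y\in[0,L]^I$ and $|\mu_j(E,y)|\leq L$. For $\tau=-\mu_j(E,y)$ we have $\Phi_y(\tau)=m_{E,y}(j)+j\tau$, while \eqref{mink} gives
\[m_{\Lambda_g}(j)+j\tau\leq h^0(\Lambda_g(\tau))+O(1).\]
Apply Proposition~\ref{adelic} to these $r$ values of $\tau$. Above each cube, outside a set of measure $o(1)$, all the slopes of $\Lambda_g$ are within $\frac\delta2\log B$ of the $\mu_j(E,y)$.

By \eqref{thicken}, if $x$ is counted in the theorem and $B$ is large, then $\Omega x$ lies in the union of these exceptional sets. The number of such $x$ with $u\leq h(x)<u+1$ is therefore $o(e^u(1+|u|)^{t-1})$, uniformly in $u\leq\log B$. We conclude by summing over $u$.
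\end{proof}

\section{Compatibility with the empirical formula}

\subsection{The open orbit}
Take $E=TV$. For $W\neq K^n$ put $c_W=c_1(TV/E_W)$. These classes are finite in number, and on $\Pic(V)_\RR^\vee$ we have
\[\mu_n(TV,y)=\min_W\frac{\langle y,c_W\rangle}{n-\dim W}.\]

\begin{lemm}\label{effective}
Each $c_W$ is the class of a non-zero effective divisor.
\end{lemm}

\begin{proof}
Global vector fields generate $TV/E_W$ generically, so its determinant has a non-zero section. If this section vanished nowhere, the map $\bigwedge^kTV\to\det(TV/E_W)$, where $k=n-\dim W$, would be a non-zero regular $k$-form. There is no such form, since $V$ is geometrically rational.
\end{proof}

\begin{theo}\label{free}
Let $V$ be a compactification of a connected linear group $G$, with any adelic metric. There is a constant $C$ such that, for every real number $\eps>0$,
\[\limsup_{B\to\infty}\frac{\#\{x\in G(K):H(x)\leq B,\ l(x)<\eps\}}{B\log(B)^{t-1}}\leq C\eps.\]
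Consequently, for every function $\eps$ tending to $0$, the formula \textup{(F)} on $G$ is equivalent to \textup{(F$_0$)} on $G$. When they hold, \textup{(E)} on $G$ is equivalent to \textup{(E$_0$)} on $G$.
\end{theo}

\begin{proof}
By \eqref{upper} we may assume that $\eps$ is small. The morphism $\operatorname{Lie}(G)\otimes\OO_V\to TV$ is surjective over $G$. So $\mu_n(x)$ is bounded below on $G(K)$, by \cite[Lemme 5.1]{Pe2}. For large $B$, the points counted thus satisfy $|\mu_n(x)|\leq\eps\log B$. Apply Theorem~\ref{main} with $\delta=\eps$. Outside its exceptional set, one of the classes $c_W$ satisfies
\[|\langle\hh(x),c_W\rangle|\leq2n\eps\log B.\]
This class is non-zero by Lemma~\ref{effective}. If it is proportional to the anticanonical class, then $H(x)\leq B^{1/2}$, and such points are negligible by \eqref{upper}. Otherwise $t\geq2$, and for each $u$ the inequality leaves only $O(\eps\log(B)^{t-1})$ of the cubes of \S\ref{points}. Each accounts for $O(e^u)$ points, and we sum over $u\leq\log B$. The equivalences follow at once.
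\end{proof}

Let $\Sigma$ be the set of elements of anticanonical degree $1$ in the dual of the effective cone. We now use \cite[Theorems 1 and 2]{TTT}, which apply under the following hypothesis.
\begin{itemize}
\item[$(*)$] The group $G$ is unipotent, or a torus, or semisimple; or it is solvable and the geometric boundary has strict normal crossings.
\end{itemize}
They state that (F$_0$) and (E$_0$) hold on $G$, and that $\hh(x)/\log B$ equidistributes in $\Sigma$ for the Lebesgue measure. For isotropic semisimple groups their proof invokes Vojta's inequality, and our corollaries inherit this input in that case.

\begin{coro}\label{law}
Under $(*)$, the statements \textup{(F)} and \textup{(E)} hold on $G$ for every function $\eps$ tending to $0$. The distribution of $l(x)$ over the points of $G(K)$ of height at most $B$ converges to the image of the uniform probability measure on $\Sigma$ under
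\[\ell(y)=n\mu_n(TV,y).\]
The formula \textup{(F)} holds on $G$ for some constant $\eps>0$ if and only if all the classes $c_W$ are big.
\end{coro}

\begin{proof}
The first assertion follows from Theorem~\ref{free}. The function $\ell$ is continuous, and it is non-negative on $\Sigma$ by Lemma~\ref{effective}. Theorem~\ref{main} therefore shows that $l(x)-\ell(\hh(x)/\log B)$ tends to $0$ in probability, which gives the second assertion. Finally, $\ell$ has no zero on the compact set $\Sigma$ exactly when all the $c_W$ are big. If it has a zero, then $\{\ell<\eps\}$ has positive measure for every $\eps>0$.
\end{proof}

\begin{exem}
a) For $\PP^1\times\PP^1$ the limit law is uniform on $[0,1]$. So the order $\eps$ in Theorem~\ref{free} is optimal.

b) If $t=1$, the freeness concentrates at one value, which is $1$ if and only if $TV$ is semistable.

c) The blow-up of $\PP^2$ at rational points $P_1,\dots,P_k$ of a line is a compactification of $\mathbf G_a^2$. Let $f_j$ be the class of the pencil of lines through $P_j$. For $\dim W=1$, the class $c_W$ is $2f_j$ if $W$ is the direction $P_j$, and twice the class of a line otherwise. Hence $\ell(y)=\min(1,4\min_j\langle y,f_j\rangle)$.
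\end{exem}

\subsection{The boundary}
The boundary may be accumulating, and the freeness condition should then remove most of its points.

\begin{defi}
The boundary of $V$ is \emph{tame} if there are finitely many morphisms $\varphi:V'\to V$, from compactifications of groups $G'$ of dimension less than $n$, with the following property. All but finitely many rational points of the boundary have the form $\varphi(x')$, with $x'\in G'(K)$ and $T_{x'}\varphi$ injective.
\end{defi}

This holds for surfaces, whose boundary curves are geometrically rational. By equivariant resolution of orbit closures, it holds when $G$ is commutative and has finitely many orbits. By the Bruhat decomposition, it holds for flag varieties and smooth Schubert varieties, which are compactifications of unipotent groups. It is stable under products.

\begin{coro}
Suppose that the boundary is tame and that \textup{(F$_0$)} and \textup{(E$_0$)} hold on $G$, as they do under $(*)$. Then \textup{(F)} and \textup{(E)} hold on the whole of $V$, for every $\eps\in\DD$.
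\end{coro}

\begin{proof}
Let $x=\varphi(x')$ satisfy $H(x)\leq B$ and $l(x)\geq\eps(B)$. Let $W$ be the image of $T_{x'}\varphi$, and let $h'$ be an anticanonical height on $V'$. Since $T\varphi$ is adelically bounded and $W\neq T_xV$,
\[h'(x')\leq\dega W+O(1)\leq h(x)-\mu_n(x)+O(1)\leq\Bigl(1-\frac{\eps(B)}n\Bigr)\log B+O(1).\]
By \eqref{upper} for $V'$, there are $\ll B^{1-\eps(B)/n}\log(B)^{O(1)}$ such points. This is $o(B)$ for $\eps\in\DD$. Theorem~\ref{free} deals with the points of $G$.
\end{proof}

\subsection{The product of varieties}
Here $V_1$ and $V_2$ are any metrised varieties satisfying the hypotheses of the empirical formula \cite[\S6.2]{Pe2}; no group is involved. Let $n_i$ be their dimensions and $t_i$ their Picard ranks. Put $n=n_1+n_2$, and give $V_1\times V_2$ the direct sum metric. The theorems of \cite[\S7.2]{Pe2} assume that $\eps(B)\log(B)^{1/2}$ is non-decreasing and that the factors satisfy (F) for all $\eps'\geq n_i^2\eps^2/(2n^2)$. Both assumptions can be weakened.

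\begin{theo}\label{product}
Let $\eps\in\DD$ be such that $\eps(B)\log B$ is non-decreasing, and put $\eps_i=n_i\eps/n$. Suppose that each $V_i$ satisfies \textup{(F)} for all $\eps'\geq\eps_i$ in $\DD$. Then $V_1\times V_2$ satisfies \textup{(F)} for all $\eps'\geq\eps$ in $\DD$. If each $V_i$ also satisfies \textup{(E)} for $\eps_i$, the product satisfies \textup{(E)} for these $\eps'$.
\end{theo}

\begin{proof}
The set $\mathcal N_i(B)$ counted by (F) on $V_i$ for $\eps_i$ increases with $B$. Let $\tilde H_i(x)$ be the least $B$ such that $x\in\mathcal N_i(B)$, or $\infty$ if there is none. Let $\mathcal N(B)$ be the set of pairs with $\tilde H_1(x_1)\tilde H_2(x_2)\leq B$. Partial summation, as in \cite[\S1]{FMT}, gives
\[\#\mathcal N(B)\sim\frac{(t_1-1)!\,(t_2-1)!}{(t_1+t_2-1)!}\,C(V_1)C(V_2)\,B\log(B)^{t_1+t_2-1},\]
and the constant is $C(V_1\times V_2)$; see \cite[\S7.2]{Pe2}. If the factors satisfy (E), the same computation for products of open sets with null boundary shows that $\mathcal N(B)$ equidistributes. It remains to prove that the $\eps'$-free pairs of height at most $B$ form a subset of $\mathcal N(B)$ of density $1-o(1)$.

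Let $x=(x_1,x_2)$ be such a pair. Its least slope is the smaller of the least slopes of the $x_i$. So $u_i=h(x_i)/h(x)$ lies in $(0,1)$, and
\[l(x_i)\geq\eps_i(B)/u_i\geq\eps_i(B^{u_i}),\qquad H(x_i)\leq B^{u_i},\]
by the monotonicity of $\eps(B)\log B$. Thus $\tilde H_i(x_i)\leq B^{u_i}$, and $x\in\mathcal N(B)$.

Let $\psi_i(\theta)$ be the upper limit of the proportion of points of $\mathcal N_i(B)$ with $l<\theta$. We claim that $\psi_i(\theta)\to0$ as $\theta\to0$. Otherwise there is a sequence $B_k\to\infty$ along which a fixed positive proportion of the points have $l<1/k$. Then (F) fails for any $\eps'\geq\eps_i$ in $\DD$ with $\eps'(B_k)\geq1/k$ for large $k$.

By partial summation again, all but a proportion $O(\theta+\psi_1(\theta)+\psi_2(\theta))+o(1)$ of the pairs in $\mathcal N(B)$ satisfy $l(x_i)\geq\theta$ and $\tilde H_i(x_i)\geq B^\theta$ for both $i$. For large $B$, such a pair has $\tilde H_i(x_i)=H(x_i)$. It therefore has height at most $B$ and freeness at least $\theta^2\geq\eps'(B)$. We let $\theta$ tend to $0$.
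\end{proof}

\section{Conclusion}

On a compactification of a linear group, the slopes of almost every point of the group are determined by its heights, and a freeness threshold tending to zero does not affect the main term there. Two questions remain open. First, the proof gives no rate of convergence, whereas power savings are known for Grassmannians \cite{BHW}. Second, we have not bounded the number of free points on an arbitrary boundary. Blowing up $\PP^n$ along any smooth subvariety of a hyperplane gives a compactification of $\mathbf G_a^n$, so this question involves the rational points of arbitrary projective varieties.

\end{document}
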